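\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newcommand{\bx}{\hspace*{\fill}$\square$}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\noindent
{\Large \bf An elementary proof that pluripolar graphs\\[2pt] are holomorphic}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{{\large Abstract.}} By a theorem of Shcherbina, a continuous
function on a domain in $\C^n$ is holomorphic exactly when its graph is
pluripolar. We give a short local proof, based on winding numbers and the
basic properties of subharmonic functions. It uses neither polynomial hulls
nor cohomology.

\section{Introduction}

We call a set $E\subset\C^N$ {\em pluripolar} if $\varphi=-\infty$ on $E$ for
some function $\varphi$ which is plurisubharmonic near $E$ and is not
identically $-\infty$ on any component of its domain. The graph of a function
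$f$ is denoted by $\Gamma(f)$.

Nishino asked in 1963 whether a continuous function on the disc must be
holomorphic when its graph is pluripolar. Shcherbina [Sh] settled the
question in all dimensions.

\paragraph{Theorem.} {\em A continuous function $f:\Omega\to\C$ on a domain
$\Omega\subset\C^n$ is holomorphic if and only if $\,\Gamma(f)$ is pluripolar
in $\C^{n+1}$.}

\vskip0.5cm

For $f$ of class $C^1$ one can use analytic discs or, when the graph is
complete pluripolar, Ohsawa's $L^2$ method; see the discussions in [Sh] and
[EW]. For continuous $f$ the only proof we know is the original one. It uses
Josefson's theorem [J], the equality of polynomial and plurisubharmonic hulls
[H, Th.~4.3.4], and a theorem of H.~Alexander [A] on hulls of graphs. The last
of these is derived from Browder's vanishing theorem [B] and Alexander duality.
Functions with harmonic real and imaginary parts require a further argument.

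The proof below needs none of these results. Let $g$ be the Poisson integral
of $f$ on a small disc. If $f\ne g$ at the centre, then
$(w-f(z))/(w-g(z))$ winds once along a small vertical circle around
$\Gamma(f)$. Pluripolarity gives a plurisubharmonic function which is
positive on this circle and negative on both graphs. This is impossible,
because a continuous logarithm can always be continued downwards across the
level sets of a strictly plurisubharmonic exhaustion. Hence $f$ is harmonic.
For the same reason $e^zf$ is harmonic, and therefore $f$ is holomorphic.

\paragraph{Remark.} The following ideas come from [Sh]: the comparison with a
solution of the Dirichlet problem, the addition of $\varepsilon\varphi$ to a
barrier, the use of linking (which goes back to [A]), and the restriction to
coordinate lines. Lemma 3 is a form of the known fact that the complement of
a polynomially convex compact set in $\C^2$ has no first homology.
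Forstneri\v c [F] proved results of this kind by the Morse theory of
Andreotti and Frankel [AF], and Lemma 2 is an elementary substitute for their
bound on the index. Lemma 1 is classical, and the last step is a variant of
the familiar exercise that $f$ is holomorphic if $f$ and $zf$ are harmonic.
Our contribution is the direct proof of Lemma 3 and the short passage from it
to the mean value property.

\section{Preliminaries}

We use two textbook facts about a plurisubharmonic function
$\varphi\not\equiv-\infty$ on a domain: it is finite almost everywhere, and its
convolutions with the usual radial kernels are smooth plurisubharmonic
functions decreasing to $\varphi$ (see [H, \S 2.6]). Recall also that a
continuous function without zeros on an open subset of $\C^2$ has a continuous
logarithm if and only if its winding number along every closed curve is zero.

\begin{lem}
Let $u\not\equiv-\infty$ be subharmonic in a plane domain containing $a$. Then
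$u$ is bounded below on the circle $|w-a|=r$ for almost every small $r>0$.
\end{lem}

\paragraph{Proof.} Take $a=0$. By the Riesz decomposition [R, Th.~3.7.9], on a
small disc $|w|<\rho$ we have $u(w)=h(w)+\int\log|w-\zeta|\,d\mu(\zeta)$,
where $h$ is harmonic and $\mu$ is a finite positive measure on this disc. For
$|w|=r$ the integral is at least $\int\log\bigl|r-|\zeta|\bigr|\,d\mu(\zeta)$.
By Fubini's theorem this is an integrable function of $r\in(0,\rho)$, so it is
finite for almost every $r$. \bx

\vskip0.5cm

\begin{lem}
Let $\psi$ be smooth and strictly plurisubharmonic near a point $p\in\C^2$,
and let $Y=\{\psi>\psi(p)\}$. Then $p$ has arbitrarily small neighbourhoods
$N$ such that $N\cap Y$ is nonempty and connected.
\end{lem}

\paragraph{Proof.} Take $p=0$ and $\psi(0)=0$. If $d\psi(0)\ne0$, then $Y$ is
a half-space in suitable real coordinates, and the claim is clear. Otherwise
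\[
\psi(x)=\re Q(x)+H(x)+o(|x|^2),
\]
where $Q$ is a complex quadratic form and $H$ is a positive definite Hermitian
form. A quadratic form on $\C^2$ vanishes on some complex line through $0$.
Choose linear coordinates $(z,w)$ in which this line is $\{w=0\}$. Then
$\psi(z,0)>0$ for small $z\ne0$. So for each small $r>0$ there is $s\in(0,r)$
such that the connected set $T=\{|z|=r,\ |w|\le s\}$ lies in $Y$.

Put $N=\{|z|\le r,\ |w|\le s\}$. For fixed $|w|\le s$, every component of
$\{z:|z|\le r,\ \psi(z,w)>0\}$ reaches the circle $|z|=r$, by the maximum
principle for the subharmonic function $\psi(\cdot,w)$. Thus every point of
$N\cap Y$ is joined to $T$ within $N\cap Y$. \bx

\vskip0.5cm

\begin{lem}
Let $K$ be a compact subset of an open ball $B\subset\C^2$, and let
$\Phi:B\setminus K\to\C\setminus\{0\}$ be continuous. Let $\psi$ be
plurisubharmonic near $\bar B$ and negative on $K$. Then $\Phi$ has winding
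number zero along every closed curve in $B\cap\{\psi>0\}$.
\end{lem}

\paragraph{Proof.} Call a closed curve in $B\setminus K$ {\em essential} if
the winding number of $\Phi$ along it is not zero. Suppose that $\psi>0$ on
an essential curve. Take $B=\{|x|<R\}$. Since $K$ is compact, a sufficiently
fine regularization of $\psi$ is still negative on $K$, and it remains so
after adding a small positive multiple of $1/(R^2-|x|^2)$. Both operations
increase $\psi$. We may therefore assume instead that $\psi$ is smooth and
strictly plurisubharmonic in $B$ and tends to $+\infty$ at the boundary. Put
\[
t=\sup\,\{\,\min\nolimits_\sigma\psi:\ \sigma\mbox{ is essential}\,\}>0 .
\]
Choose $R'<R$ with $K\subset\{|x|\le R'\}$. The shell $\{R'<|x|<R\}$ is simply
connected, so every essential curve meets $\{|x|\le R'\}$. Hence $t$ is finite.

The open set $Y=\{\psi>t\}$ contains no essential curve, so $\Phi$ has a
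continuous logarithm $L$ on $Y$. Let $\psi(p)=t$. Then $p\notin K$, so $\Phi$
has a continuous logarithm $L_p$ near $p$. For a small neighbourhood $N$ given
by Lemma 2, the function $L-L_p$ takes values in $2\pi i{\mathbb Z}$ on the
connected set $N\cap Y$, and so is constant there. Thus $p\in\bar Y$ and $L$
has a limit at $p$. These limits extend $L$ to a continuous logarithm of
$\Phi$ on $\{\psi\ge t\}$.

By Tietze's theorem, extend $L$ further to a continuous function on $B$. We
have $\Phi e^{-L}=1$ on $\{\psi\ge t\}$, and $\{0\le\psi\le t\}$ is a compact
subset of $B\setminus K$. Hence there is $s\in(0,t)$ such that
$\re(\Phi e^{-L})>0$ on $\{\psi>s\}$. On this set $L+\log(\Phi e^{-L})$, with
the principal branch, is a continuous logarithm of $\Phi$. So $\{\psi>s\}$
contains no essential curve, which contradicts the definition of $t$. \bx

\section{Proof of Theorem}

If $f$ is holomorphic, the function $\log|w-f(z)|$ on $\Omega\times\C_w$ shows
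that $\Gamma(f)$ is pluripolar. We prove the converse in two steps.

\paragraph{{\it 1. The case of a single disc.}} Write
$\Delta_r=\{z\in\C:|z|<r\}$.

\begin{lem}
Let $B\subset\C^2_{z,w}$ be an open ball. Let $\varphi$ be plurisubharmonic
near $\bar B$ and not identically $-\infty$ on $B\cap\{z=0\}$. If
$f:\bar\Delta_r\to\C$ is continuous and
$\Gamma(f)\subset B\cap\{\varphi=-\infty\}$, then
\[
f(0)=\frac1{2\pi}\int_0^{2\pi}f(re^{i\theta})\,d\theta .
\]
\end{lem}

\paragraph{Proof.} Subtracting a constant, we may assume that $\varphi\le0$ on
$B$. Let $g$ be continuous on $\bar\Delta_r$, harmonic in $\Delta_r$, and equal
to $f$ on $|z|=r$. We must show that $f(0)=g(0)$. Suppose that
$|f(0)-g(0)|=3d>0$.

By the Poisson formula, $\Gamma(g)$ lies in the convex hull of $\Gamma(f)$.
Hence $K=\Gamma(f)\cup\Gamma(g)$ is a compact subset of $B$. On $B\setminus K$
define
\[
\Phi(z,w)=\frac{w-f(z)}{w-g(z)}\quad\mbox{for }|z|\le r,\qquad
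\Phi(z,w)=1\quad\mbox{for }|z|\ge r .
\]
The two formulas agree for $|z|=r$, so $\Phi$ is continuous, and it has no
zeros. By Lemma 1, $\varphi$ is bounded below on some circle
$\gamma=\{z=0,\ |w-f(0)|=\rho\}$ in $B$ with $0<\rho<d$. This circle surrounds
$f(0)$ but not $g(0)$, so $\Phi$ has winding number $1$ along $\gamma$.

Choose a complex-valued harmonic polynomial $q$ with $|g-q|<d$ on
$\bar\Delta_r$, and for $\varepsilon>0$ put
\[
\psi(z,w)=|w-q(z)|-d+\varepsilon\varphi(z,w).
\]
This function is plurisubharmonic near $\bar B$, since $|w-q(z)|$ is continuous
and is the supremum of the pluriharmonic functions
$\re\bigl(e^{i\theta}(w-q(z))\bigr)$. We have $\psi=-\infty$ on $\Gamma(f)$ and
$\psi<0$ on $\Gamma(g)$. On $\gamma$ we have $|w-q(0)|-d>d-\rho>0$, so $\psi>0$
on $\gamma$ if $\varepsilon$ is small. This contradicts Lemma 3. \bx

\paragraph{{\it 2. The general case.}} Let $f:\Omega\to\C$ be continuous with
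pluripolar graph. Fix $k\in\{1,\dots,n\}$ and let $e_k$ be the $k$-th unit
vector. We first show that $f$ is harmonic in the variable $z_k$.

Given $a\in\Omega$, take a ball $B\subset\C^{n+1}$ centred at $(a,f(a))$ and a
function $\varphi$, plurisubharmonic near $\bar B$, which equals $-\infty$ on
$\Gamma(f)\cap B$ but not on all of $B$. Let $V\subset\Omega$ be an open
neighbourhood of $a$ over which the graph lies in $B$. Call $c\in V$ {\em good}
if $\varphi\not\equiv-\infty$ on $B\cap\{z=c\}$. Good points are dense in $V$,
because $\varphi$ is finite almost everywhere in $B$.

Let $c$ be good and suppose that $c+\bar\Delta_re_k\subset V$. The plane
$\{(c+\zeta e_k,w):\zeta,w\in\C\}$ meets $B$ in a ball, and Lemma 4 applied in
this plane gives
\begin{equation}
f(c)=\frac1{2\pi}\int_0^{2\pi}f(c+re^{i\theta}e_k)\,d\theta .
\end{equation}
By continuity, (1) holds whenever $c+\bar\Delta_re_k\subset V$, whether or not
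$c$ is good. Thus $f$ is harmonic in $z_k$.

The automorphism $(z,w)\mapsto(z,e^{z_k}w)$ of $\C^{n+1}$ maps $\Gamma(f)$ onto
$\Gamma(e^{z_k}f)$, so this graph is pluripolar too. By what we have just
proved, $e^{z_k}f$ is also harmonic in $z_k$. With the other variables fixed,
both functions are smooth in $z_k$, and
\[
0=\frac{\partial^2(e^{z_k}f)}{\partial z_k\partial\bar z_k}
=e^{z_k}\left(\frac{\partial^2f}{\partial z_k\partial\bar z_k}
+\frac{\partial f}{\partial\bar z_k}\right)
=e^{z_k}\frac{\partial f}{\partial\bar z_k}.
\]
Hence $f$ is holomorphic in each variable. Since $f$ is continuous, the
iterated Cauchy formula shows that it is holomorphic in $\Omega$. \bx

\end{document}
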